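\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\HH{{\cal H}}
\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\bul{\medskip\noindent$\bullet$\ }

\begin{document}

\begin{center}
{\LARGE\bf Maximally superintegrable Hamiltonians\\[3pt]
with $sl_q(2)$ coalgebra symmetry\\[3pt]
and a Bertrand theorem for them}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Maximally superintegrable deformations of the $N$-dimensional oscillator with centrifugal terms, and of the $N=2$ Calogero system, are obtained from the standard $sl_q(2)$ Poisson coalgebra, with explicit integrals. A Bertrand theorem is also proved: among all real-analytic $sl_q(2)$ Hamiltonians that are linear in $J_\pm$, exactly two families are maximally superintegrable near a stable circular orbit. The deformed oscillator of Ballesteros and Ragnisco belongs to neither family and has exactly $2N-2$ independent integrals there. It becomes maximally superintegrable when divided by $\cosh(zJ_3/2)$.
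\end{abstract}

\section{Introduction}

In a Poisson coalgebra, the iterated coproduct turns any function $\HH$ of the generators into an $N$-body Hamiltonian, and the partial coproducts of the Casimir function are integrals for it \cite{BR98}. Ballesteros and Ragnisco \cite{BR99} applied this construction to the standard and non-standard deformations of $sl(2)$. They obtained integrable deformations of the Morse potential, of the potential $x^2+1/x^2$ and of the $N=2$ Calogero system. It was later found that such Hamiltonians have $2N-2$ independent integrals, the energy included \cite{BHMR}. This is one less than maximal superintegrability requires, and the coalgebra does not supply the last one \cite{review}. For the non-standard deformation, a maximally superintegrable version of the $x^2+1/x^2$ (Smorodinsky--Winternitz) system is known \cite{BH,BHMR}, and its symmetry algebra has recently been described \cite{JMZ}. For the standard deformation we know of no such version, and of no classification.

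This paper has two purposes: to construct maximally superintegrable systems with standard $sl_q(2)$ symmetry for every $N$, and to show that the list is complete among the Hamiltonians
\be
\HH=F_+(J_3)\,J_+-F_-(J_3)\,J_-+F_0(J_3),
\label{class}
\ee
where $F_\pm$ and $F_0$ are arbitrary real-analytic functions on an interval. The deformed oscillator $J_+-\omega^2J_-$ of \cite{BR99} has this form. We call two Hamiltonians equivalent if they are related by affine changes $\HH\to\alpha\HH+\beta$ and canonical transformations $J_\pm\to e^{\pm h(J_3)}J_\pm$. The remaining terms in the following statement are defined in Sections 2 and 3.

\medskip
\noindent{\bf Theorem.} {\it Let $N\ge2$ and let $H$ be the $N$-body Hamiltonian given by (\ref{class}). Suppose that $H$ has a stable circular orbit on which $-z^2C_z<1$, and let ${\cal U}$ be a small invariant neighbourhood of it. The following conditions are equivalent.
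\begin{enumerate}
\item[(i)] All orbits in ${\cal U}$ are closed.
\item[(ii)] $H$ has $2N-1$ integrals of class $C^1$ on ${\cal U}$ whose differentials are independent at some point.
\item[(iii)] $\HH$ is equivalent to one of the functions
\begin{align}
\HH_{\rm I}&=\frac{J_+-J_-+\beta_1e^{zJ_3/2}+\beta_2e^{-zJ_3/2}}{\alpha_1e^{zJ_3/2}+\alpha_2e^{-zJ_3/2}},\qquad \alpha_i,\beta_i\in{\mathbb R},\label{HI}\\
\HH_{\rm II}&=(J_+-J_-)\,\frac{\sqrt{\sinh^2(zJ_3/2)+\varepsilon}}{\sinh zJ_3},\qquad 0<\varepsilon<1.\label{HII}
\end{align}
\end{enumerate}}

Section 2 recalls the coalgebra, and Section 3 reduces the dynamics to a radial motion and a rotation. In Section 4 we give the integrals of (\ref{HI}) and (\ref{HII}) and apply them to the oscillator and Calogero systems. Section 5 contains the classification.

Bertrand's theorem \cite{Bertrand} and its extension to curved spaces \cite{Perlick,BEHR} deal with Hamiltonians that are quadratic in the momenta, so they do not cover (\ref{class}). We do use several known ideas. Up to constants, (\ref{HI}) is a quotient of Koornwinder's twisted primitive elements \cite{Koornwinder}. Partial coproducts of such elements are a familiar source of commuting operators \cite{Rosengren}, and the integrals of (\ref{HI}) are counterparts of the St\"ackel integrals of \cite{BH}. The rotation of Section 3 is a real form of the bending flows of \cite{KMT}. The passage from closed orbits to isochronism is standard for central potentials \cite{SPD}. Finally, the use of two reflections to produce a translation is adapted from the work of Chalykh and Veselov on algebraic isochronous potentials \cite{CV}. Here algebraicity is not assumed, and proving it is part of the argument.

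\section{The $sl_q(2)$ Poisson coalgebra}

Let $q=e^z$ with $z>0$. The brackets, Casimir function and coproduct are
\begin{gather*}
\{J_3,J_\pm\}=\pm2J_\pm,\qquad \{J_+,J_-\}=\frac{\sinh zJ_3}{z},\qquad
C_z=\frac{\sinh^2(zJ_3/2)}{z^2}+J_+J_-,\\
\Delta(J_3)=J_3\otimes1+1\otimes J_3,\qquad
\Delta(J_\pm)=J_\pm\otimes e^{zJ_3/2}+e^{-zJ_3/2}\otimes J_\pm .
\end{gather*}
On the $i$-th site we take the realization of \cite{BR99},
\be
J_3=p_iq_i,\qquad J_+=I_ip_i^2+\frac{c_i}{2I_iq_i^2},\qquad J_-=-I_iq_i^2,\qquad
I_i=\frac{\sinh(zp_iq_i/2)}{zp_iq_i},
\ee
with $c_i>0$ and $q_i>0$. Its Casimir is $-c_i/2$.

It is convenient to divide the bracket by $z$, which only rescales time, and to put
\be
x=\frac{zJ_3}{2},\qquad s=\sinh^2x,\qquad \ell=-z^2C_z,\qquad
\pm zJ_\pm=Re^{\pm y},\qquad R^2=s+\ell .
\ee
Then $\{x,y\}=1$ and $\ell$ is central. Each site is a whole $(x,y)$ plane with $\ell=z^2c_i/2$.

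From now on, plain symbols denote $N$-th coproducts. A superscript $(k)$ refers to the sites $1,\dots,k$, and in this and the next section a prime refers to the remaining sites. The coproduct and the Cauchy--Schwarz inequality give
\be
x=x^{(k)}+x',\qquad R\ge e^{x'}R^{(k)}+e^{-x^{(k)}}R'.
\label{CS}
\ee
Since $\sinh x=e^{x'}\sinh x^{(k)}+e^{-x^{(k)}}\sinh x'$, it follows by induction that $\ell>0$ for every block of sites.

We shall also use the generators
$$
K=e^{2x},\qquad P_\pm=\rho\,e^{\pm y},\qquad \rho=e^xR,\qquad m=1-2\ell,\qquad D=K-m .
$$
They satisfy
\begin{gather}
\{K,P_\pm\}=\pm2KP_\pm,\qquad \{P_+,P_-\}=-KD,\qquad 4P_+P_--D^2=1-m^2,\label{KP}\\
K=K^{(k)}K',\qquad P_\pm=P^{(k)}_\pm K'+P'_\pm .\label{copKP}
\end{gather}
Let $S=(D,P_+,P_-)$, regarded as a vector with Lorentzian square $\langle S,S\rangle=4P_+P_--D^2$. Write $S_k$ and $m_k$ for $S^{(k)}$ and $m^{(k)}$. By (\ref{copKP}), the data $(S_k,m_k)$, $k=1,\dots,N$, determine the point of phase space.

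\section{Radial motion and apsidal angle}

Let $\HH(K,P_+,P_-)$ be arbitrary, with partial derivatives $\HH_K,\HH_\pm$. The $m_k$ are conserved. By (\ref{KP}) and (\ref{copKP}), the components $(d,\pi_+,\pi_-)$ of each $S_k$ obey
\be
\dot d=2K(\HH_+\pi_+-\HH_-\pi_-),\qquad
\dot\pi_\pm=\mp K(2\HH_K\pi_\pm+\HH_\mp d).
\label{lin}
\ee
This linear system is the same for all $k$ and preserves the Lorentzian product. Hence the functions $\langle S_j,S_k\rangle$ are integrals.

No solution escapes in finite time while $(x,y)$ stays in a compact part of the domain of $\HH$. Indeed, $S_k$ stays finite by linearity, and (\ref{CS}) gives $e^{-x^{(k)}}|\sinh x^{(k)}|\le e^{-x}R$, which bounds $x^{(k)}$ from below. In particular, the flows of $x$ and $y$ are complete. By starting with all $p_i=0$ and using these flows, one reaches every $(x,y,\ell)$ with $\sqrt\ell\ge z\sum_i\sqrt{c_i/2}$.

Suppose now that $\ell<1$, as is the case on any given compact set when $z$ is small. Put $\ell=\sin^2\theta$ with $0<\theta<\pi/2$, and $n=\sin2\theta$. Then $\langle S,S\rangle=4\rho^2-D^2=n^2$, so $S$ is timelike. With $\eta_\pm=e^{\mp y}\pi_\pm$, define
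\be
\zeta_k=n(\eta_+-\eta_-)+i\big(2\rho d-D(\eta_++\eta_-)\big).
\ee
We apply (\ref{lin}) to three particular Hamiltonians.

\bul For $x=\frac12\log K$ we get $\dot d=\dot\eta_\pm=0$.

\bul For $y=\frac12\log(P_+/P_-)$ we get $\dot d=K(\eta_++\eta_-)/\rho$ and $\dot\eta_\pm=Kd/2\rho$, while $\dot D=2K$ and $\dot\rho=KD/2\rho$.

\bul For $m=(K^2+1-4P_+P_-)/2K$ we get $\dot d=-4\rho(\eta_+-\eta_-)$ and $\dot\eta_\pm=\pm2(\rho d-D\eta_\pm)$.

\medskip\noindent
Therefore $\{\zeta_k,x\}=\{\zeta_k,y\}=0$ and $\{\zeta_k,m\}=-2in\zeta_k$. Since $m=\cos2\theta$, any Hamiltonian $H(x,y,\theta)$ gives
\be
\dot\zeta_k=i\,(\partial_\theta H)\,\zeta_k .
\label{zeta}
\ee
Because $\langle S_k,S\rangle=2\rho(\eta_++\eta_-)-Dd$ and $n\neq0$, the vector $S_k$ is determined by $S$, $\langle S_k,S\rangle$ and $\zeta_k$. Moreover, $\zeta_1\ne0$ on a dense open set, since its real part vanishes only when $y^{(1)}=y'$.

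The motion thus consists of a radial motion in the $(x,y)$ plane and a common rotation of the $\zeta_k$. Suppose that the radial curve $H=E$ is closed and encloses a region $H<E$ of area ${\cal A}(E,\theta)$. The radial period $T$, and the apsidal angle $\Theta$ through which the $\zeta_k$ turn in that time, are
\be
T=\partial_E{\cal A},\qquad \Theta=\oint\partial_\theta H\,dt=-\partial_\theta{\cal A}.
\label{TTheta}
\ee
An orbit with $\zeta_1\neq0$ is closed if and only if $\Theta/2\pi$ is rational. (For $\ell>1$ the rotation becomes a boost, which is the reason for the restriction in the Theorem.)

A {\it stable circular orbit} is one along which $(x,y)$ remains at a non-degenerate extremum of $H$ for fixed $\ell$. It is closed by (\ref{zeta}). For (\ref{class}), such an extremum requires $F_+F_->0$. The flow of a function of $x$ shifts $y$ by an arbitrary function of $x$, so up to equivalence we may write
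\be
H=\frac{R\cosh y-b(x)}{a(x)},\qquad a>0 .
\label{normal}
\ee
In these terms the two families are
\be
{\rm I}:\quad a,b\in{\rm span}(e^x,e^{-x}),\qquad\qquad
{\rm II}:\quad a^2=\frac{s(1+s)}{s+\varepsilon},\quad b=0 .
\label{families}
\ee
The radial equation at energy $E$ is
\be
(a\dot x)^2=G(x,E)-\ell,\qquad G=(aE+b)^2-s .
\label{radial}
\ee
The stable circular orbits lie at non-degenerate maxima $x_0(E)$ of $G$, with $\ell=\ell_0(E):=G(x_0(E),E)$. The set ${\cal U}$ consists of all points of phase space that lie over the small ovals $H=E$, with $(E,\ell)$ close to the values on the given circular orbit.

We claim that {\it each of (i) and (ii) forces $\Theta$ to be a constant rational multiple of $2\pi$}. Suppose that it is not. Since $\Theta$ is analytic in $(E,\ell)$, the ratio $\Theta/2\pi$ is then irrational on a dense set of values. The Hamiltonian vector fields of $H$ and $\theta$ are independent on non-circular orbits with $\zeta_1\ne0$, so this ratio is irrational on a dense subset of ${\cal U}$. This contradicts (i). Furthermore, the closure of each such orbit is invariant under the flow of $\theta$, so every continuous integral is invariant under that flow. The differentials of all $C^1$ integrals then annihilate two vector fields that are independent on a dense set. Their rank is therefore at most $2N-2$ everywhere, which contradicts (ii).

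\section{Maximally superintegrable deformations}

\subsection{The two families}

We first prove that (iii) implies (i) and (ii). To count integrals, note that if a family of analytic functions has common level sets of dimension at most $j$ on an open set, then it contains $2N-j$ independent members.

\bul {\it Family I.} Write $a=\alpha_1e^x+\alpha_2e^{-x}$ and $b=\beta_1e^x+\beta_2e^{-x}$, renaming the constants. Then
$$
H=\frac{\frac12(P_++P_-)-\beta_1K-\beta_2}{\alpha_1K+\alpha_2}.
$$
With $\gamma=\alpha_1H+\beta_1$ and $\mu=K/(\alpha_1K+\alpha_2)$, the system (\ref{lin}) reads
$$
\dot d=\mu(\pi_+-\pi_-),\qquad \dot\pi_\pm=\pm\mu\big(2\gamma\pi_\pm-\tfrac12d\big).
$$
Hence all the $S_k$ move under the one-parameter Lorentz group that fixes the vector $V=(\gamma,\frac14,\frac14)$. This gives the integrals
\be
Z_k=\tfrac12\big(P_+^{(k)}+P_-^{(k)}\big)-(\alpha_1H+\beta_1)K^{(k)}=\langle S_k,V\rangle-\gamma m_k .
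\label{Zk}
\ee
On a non-circular bounded radial orbit, the timelike vector $S$ describes a closed curve. The group is therefore a rotation group, and it completes a full turn. All orbits close after one radial period.

Now fix the values of $H$, $m_k$, $\langle S_k,S\rangle$ and $Z_k$, and choose a point on the radial curve. This fixes $S$, which is not parallel to $V$. Each $S_k$ then lies on a line with spacelike direction and on the quadric $\langle S_k,S_k\rangle=1-m_k^2$, so it has at most two possible values. The level sets are curves, and there are $2N-1$ independent integrals.

\bul {\it Family II.} Put $r=R^2=s+\ell$. Equation (\ref{radial}) becomes
$$
\dot r^2=4\big(\Phi_0+\Phi_1r+(E^2-1)r^2\big),\qquad
\Phi_0=-\tfrac14E^2n^2,\qquad \Phi_1=E^2(1-2\ell)+\ell-\varepsilon .
$$
It follows that $\frac{d}{dt}(\dot r/r)=-2(\Phi_1r+2\Phi_0)/r^2$. Consider the phase space function
$$
\chi=\Phi_1+\frac{En\,(i\dot r-En)}{2r},\qquad E=H,\quad \dot r=\{r,H\}.
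$$
It satisfies $\dot\chi=-i(En/r)\chi$. On the other hand, $\partial_\theta H=En/2r$. By (\ref{zeta}), the functions
\be
\chi\,\zeta_k^2,\qquad k=1,\dots,N-1,
\label{chiz}
\ee
are complex integrals. Since $\chi\ne0$ on non-circular orbits, all orbits close after at most two radial periods. The values of $H$, $m_k$, $\langle S_k,S\rangle$ and (\ref{chiz}), together with a point of the radial curve, determine each $S_k$ up to two choices. So there are again $2N-1$ independent integrals. The stable circular orbits of this family have $\sqrt\varepsilon<E<1$ and $\theta=\arcsin E-\arcsin\sqrt\varepsilon$.

\subsection{The potential $x^2+1/x^2$ and the $N=2$ Calogero system}

The $N$-th coproduct of $J_+-\omega^2J_-$ is the deformation of \cite{BR99}:
$$
H_z=\sum_{i=1}^Nh_i\exp\Big\{\frac z2\Big(\sum_{j>i}p_jq_j-\sum_{j<i}p_jq_j\Big)\Big\},\qquad
h_i=I_i(p_i^2+\omega^2q_i^2)+\frac{c_i}{2I_iq_i^2}.
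$$
In the form (\ref{normal}) it has constant $a$, so it belongs to neither family. If $z\sum_i\sqrt{c_i/2}<1$, it has stable circular orbits with $x=0$ and $\ell<1$. By the Theorem, it has at most $2N-2$ independent integrals near them. This number is attained, because the level sets of $H_z$, $m_k$, $\langle S_k,S\rangle$ and $\zeta_k\bar\zeta_1$ are generically at most two-dimensional.

By contrast, the Hamiltonian
\be
H^{\rm MS}_z=\frac{H_z}{\cosh\big(\frac z2\sum_ip_iq_i\big)}
\ee
belongs to family I and has the same limit as $z\to0$. It is regular on the whole phase space, and so are its additional integrals (\ref{Zk}), which are proportional to
$$
e^{zJ_3^{(k)}/2}\big(J_+^{(k)}-\omega^2J_-^{(k)}\big)-\tfrac12H_z^{\rm MS}\,e^{zJ_3^{(k)}} .
$$
With $E=zH_z^{\rm MS}/2\omega$ and $\xi=\sinh x$, equation (\ref{radial}) is $\dot\xi^2=E^2-\ell-(1-E^2)\xi^2$. For $E<1$ this is a harmonic motion, and $\ell\le E^2<1$. Hence {\it every} orbit with $H_z^{\rm MS}<2\omega/z$ is periodic, with period $\pi/(\omega\sqrt{1-E^2})$ in the original time.

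For $N=2$, the Hamiltonian and the integral that supplements the Casimir are
\be
H_z^{\rm MS}=\frac{h_1e^{zp_2q_2/2}+h_2e^{-zp_1q_1/2}}{\cosh\frac z2(p_1q_1+p_2q_2)},\qquad
Z=h_1e^{zp_1q_1/2}-\tfrac12H_z^{\rm MS}e^{zp_1q_1}.
\ee
Under the canonical transformation $q_{1,2}=Q_1\mp Q_2$, $p_{1,2}=(P_1\mp P_2)/2$ of \cite{BR99}, the function $2H_z^{\rm MS}$ becomes a maximally superintegrable deformation of the Calogero Hamiltonian
$$
\tfrac12(P_1^2+P_2^2)+2\omega^2(Q_1^2+Q_2^2)+\frac{2c_1}{(Q_1-Q_2)^2}+\frac{2c_2}{(Q_1+Q_2)^2}.
$$

\subsection{A deformed Kepler system}

Family I also yields closed orbits outside the class (\ref{class}). For $\kappa>0$, consider
$$
\HH=J_+-\kappa\,e^{-zJ_3/2}/\sqrt{-J_-},
$$
whose limit as $z\to0$ is the Kepler problem with centrifugal terms. Put $\hat y=\frac12y+\frac12\log(R/|E|)$. The curve $z\HH=E<0$ then becomes $e^xR\cosh\hat y=\hat E$, where $\hat E=\kappa z^{3/2}/(2\sqrt{|E|})$. This is a level curve of a Hamiltonian of family I. For $\hat E<1/2$ it is compact and has $\ell<1/2$. The area ${\cal A}$ is twice the area for that Hamiltonian, so $\Theta\in4\pi{\mathbb Z}$ by (\ref{TTheta}). All orbits with $\HH<-\kappa^2z^2$ are therefore closed.

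\section{The Bertrand theorem}

It remains to show that if $\Theta$ is a constant rational multiple of $2\pi$, then $(a,b)$ is one of the pairs (\ref{families}), up to an affine change of $H$. In this section primes denote derivatives, and $E$ ranges over a small interval. We write
$$
G=AE^2+2BE+C=A(E-U)^2-s,\qquad A=a^2,\quad B=ab,\quad C=b^2-s,\quad U=-b/a .
$$

\subsection{Isochronism}

Let $\ell_0=\sin^2\theta_0$. Since ${\cal A}$ vanishes on circular orbits, (\ref{TTheta}) gives ${\cal A}=\Theta\,(\theta_0(E)-\theta)$. Hence the radial period does not depend on $\ell$:
\be
T=2\pi\tau(E)=\Theta\,\theta_0'(E),\qquad \tau>0.
\label{tau}
\ee
Define
$$
\xi=\int a\,dx,\qquad w={\rm sgn}(x-x_0)\sqrt{\ell_0-G},\qquad \psi=\frac{\partial_x\xi}{\partial_xw}.
$$
The function $w$ is analytic in $(x,E)$, and it is a local coordinate at $x_0$. Let $\iota$ be the involution $w\to-w$ at fixed $E$, and denote its action by a tilde. By (\ref{radial}),
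$$
T=2\int_{-\sigma}^{\sigma}\frac{\psi\,dw}{\sqrt{\sigma^2-w^2}},\qquad \sigma^2=\ell_0-\ell .
$$
Expanding $\psi$ in powers of $w$, we see that its even part is constant. Thus
\be
\psi+\tilde\psi=2\tau,\qquad \xi-\tilde\xi=2\tau w .
\label{iso}
\ee
We shall use $W=\partial_EG$ and the derivations $\partial=(\partial_xG)^{-1}\partial_x$ and $\nabla=\partial_E-W\partial$. These are the partial derivatives in the coordinates $(G,E)$, so they commute with $\iota$. Note that $\nabla\xi=-W\partial\xi$.

\subsection{The case of constant $x_0$}

If $x_0$ does not depend on $E$, then $\partial_xA$, $\partial_xB$ and $\partial_xC$ all vanish at $x_0$. Hence so does $\partial_xs$, and $x_0=0$. Normalize the energy so that $a(0)=1$ and $b(0)=0$, and take $\xi(0)=0$. Then $\ell_0=E^2$. By (\ref{tau}), $\tau^{-2}$ is a non-zero multiple of $1-E^2$. Therefore
$$
\ell_0-G=\frac{\xi^2}{\tau^2}\Big(1+\sum_{j\ge1}v_j(E)\,\xi^j\Big),
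$$
where each $v_j$ is a polynomial of degree at most two divided by $1-E^2$.

The coefficient of $w^{2j}$ in $\psi$ is the residue of $d\xi/w^{2j+1}$. So (\ref{iso}) says that the coefficient of $\xi^{2j}$ in $(1+\sum v_i\xi^i)^{-j-1/2}$ vanishes for every $j\geq1$. Suppose that some $v_j$ has a pole at $E=1$, and take the least such $j$. In the coefficient just mentioned, the only term with a double pole is a non-zero multiple of $v_j^2$. This is impossible, and the same argument applies at $E=-1$.

All the $v_j$ are therefore constant, and $G=E^2-(1-E^2)f(x)$ for some function $f$. Comparing coefficients gives $b=0$, $f=s$ and $a=\cosh x$, which belongs to family I. From now on we assume that $x_0(E)$ is not constant.

\subsection{The coefficients are algebraic}

We show that {\it the field $\KK=\CC(A,B,C)$ has transcendence degree one}. It contains $s=B^2/A-C$, so the degree is at least one.

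\bul {\it The case $\ell_0'''\equiv0$.} Let $E=t(x)$ be a local inverse of $x_0$, and let $\alpha$ be the coefficient of $E^2$ in $\ell_0$. The quadratic polynomial $\ell_0-G$ has a double zero at $E=t(x)$, so
\be
w^2=\ell_0-G=(\alpha-A)(E-t)^2,\qquad \alpha>A>0 .
\label{quad}
\ee
We have $\ell_0'^{\,2}=4(\alpha\ell_0+\beta)$ for some constant $\beta$. Along the circular orbits $\ell=\ell_0(t(x))$ we also have $\ell_0'^{\,2}=W^2=4A(s+\ell)$. Hence
$$
A=\frac{\alpha\ell+\beta}{s+\ell},\qquad \alpha-A=\frac{\alpha s-\beta}{s+\ell}.
$$
By (\ref{quad}), $\tau^2t'^{\,2}=A/(\alpha-A)$. Equation (\ref{tau}) therefore becomes
$$
\frac{ds^2}{\Pi(s)}=\Big(\frac{\Theta}{2\pi}\Big)^2\frac{d\ell^2}{\Pi(-\ell)},\qquad
\Pi(s)=s(1+s)(\alpha s-\beta).
$$
The integral of $ds/\sqrt{\Pi(s)}$ is elliptic, or logarithmic if $\Pi$ has a double root. Since $\Theta/2\pi$ is rational, Euler's addition theorem shows that $\ell$ is an algebraic function of $s$. So are $A$ and $t$, and then $B$ and $C$ by (\ref{quad}).

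\bul {\it The case $\ell_0'''\not\equiv0$.} We work with germs of meromorphic functions of $(x,E)$ at the given circular orbit. Let ${\cal R}$ be the smallest field that is stable under $\partial$ and $\nabla$ and contains $G$, $\partial\xi$, $\nabla\xi$ and all germs depending on $E$ alone. We have
$$
W=-\nabla\xi/\partial\xi,\qquad \partial_E=\nabla+W\partial,\qquad \partial_\xi=(\partial\xi)^{-1}\partial .
$$
Hence ${\cal R}$ is also the field generated by the functions of $E$ together with $A,B,C$ and all their derivatives with respect to $\xi$. By (\ref{iso}), $\iota$ maps ${\cal R}(w)$ to itself.

We first prove that $w\in{\cal R}$. Otherwise ${\cal R}(w)$ has an automorphism that fixes ${\cal R}$ and sends $w$ to $-w$, and this automorphism commutes with $\partial$ and $\nabla$. Its composite with $\iota$ fixes $G$, $w$ and the functions of $E$. By (\ref{iso}), the $j$-th power of the composite sends the derivatives of $\xi$ to those of $\xi+2j\tau w$.

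Now the identity $\partial_E^3G=0$ reads
\be
(\nabla+W\partial)^2\,W=0,\qquad W=-\nabla\xi/\partial\xi .
\label{par}
\ee
It expresses that $G$ is quadratic in $E$ along the level curves of $\xi$. After clearing denominators, it is a homogeneous polynomial equation in the derivatives of $\xi$. It must hold for $\xi+2j\tau w$ for every $j\ge0$, and the leading coefficient in $j$ shows that it holds for $\tau w$. On the level curves $\tau w=c$ we have $G=\ell_0-c^2/\tau^2$, which is thus quadratic in $E$ for all $c$ in an open set. This gives $\ell_0'''\equiv0$, a contradiction.

So $w$ is a quotient of two finite sums $\sum e_i(E)f_i(x)$. We may take the $e_i$ holomorphic on a disc, and those in the denominator linearly independent. The relation $w^2=\ell_0-G$, with denominators cleared, then holds at every point of the Zariski closure of the curve $x\mapsto(A,B,C,f_i)$. Let ${\cal V}\subset\CC^3$ be the Zariski closure of the curve $x\mapsto(A,B,C)$. By Chevalley's theorem, there is a dense Zariski open set ${\cal V}^\circ\subset{\cal V}$ such that, for each $(A,B,C)\in{\cal V}^\circ$, the function
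\be
E\mapsto\ell_0(E)-AE^2-2BE-C
\label{even}
\ee
is the square of a meromorphic function on the disc. In particular, it has no simple zeros.

Since $x_0$ is not constant, we can choose $E_1$ such that $\ell_0'''(E_1)\neq0$ and the point $(A,B,C)(x_0(E_1))$ lies in ${\cal V}^\circ$. This point belongs to the plane on which (\ref{even}) vanishes at $E_1$. Suppose that $\dim{\cal V}\ge2$. Then this plane meets ${\cal V}^\circ$ in infinitely many points. All of them lie on the line on which (\ref{even}) has a multiple zero at $E_1$. Hence ${\cal V}^\circ$ contains all but finitely many points of that line.

Along the line, (\ref{even}) equals $(E-E_1)^2(f(E)-\lambda)$, where $\lambda$ is a parameter and $f'(E_1)=\ell_0'''(E_1)/6\ne0$. For $\lambda$ close to $f(E_1)$ but different from it, this function has a simple zero. We conclude that $\dim{\cal V}=1$.

\subsection{The involution preserves $\KK$}

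Fix $E$. From $\psi=-2aw/\partial_xG$ and $(\partial_xs)^2=4s(1+s)$ we obtain
\be
\psi^2=\frac{A\,(\ell_0-G)}{s(1+s)\,(dG/ds)^2}\in\KK .
\label{psi2}
\ee
In fact $\psi\in\KK$. To see this, consider the roots of the minimal polynomial of $\psi$ over $\CC(G)$. Since $\iota$ fixes $G$, this finite set is invariant under $\lambda\mapsto2\tau-\lambda$. If $\psi\notin\KK$, it is also invariant under $\lambda\mapsto-\lambda$. It is then invariant under translation by $2\tau\ne0$, which is impossible.

Next, apply $\nabla$ to $\xi-\tilde\xi=2\tau w$. Since $\nabla\xi=W\psi/2w$ and $\nabla w=\ell_0'/2w$, we get
$$
W\psi+\tilde W(2\tau-\psi)=2\tau\ell_0'+4\tau'(\ell_0-G).
$$
Hence $\tilde W\in\KK$. Also $2A=(\nabla+W\partial)W$, so $2\tilde A=(\nabla+\tilde W\partial)\tilde W$. This lies in $\KK$ too, because $\partial$ preserves $\KK$ and $\partial_E\psi=\partial_E(\psi^2)/2\psi\in\KK$ by (\ref{psi2}). The functions $G$, $W$ and $A$ generate $\KK$. Therefore {\it for each $E$, the involution restricts to an automorphism $\iota_E$ of $\KK$}.

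This automorphism is not the identity. Otherwise $\tilde s=s$, so that $x_0(E)=0$ and $\tilde x=-x$. Then $A$, $B$ and $C$ would be even in $x$, and $x_0$ would be constant. Moreover, no automorphism can occur for three different values of $E$, since it would then fix $A$, $B$ and $C$.

Let $\Gamma$ be the compact Riemann surface of $\KK$, and let $\Sigma\neq\emptyset$ be the set of poles of $A$, $B$ and $C$. We discard finitely many values of $E$, so that $G$ has a pole at each point of $\Sigma$, of order equal to the largest of the orders of $A$, $B$ and $C$. The $\iota_E$ then form an infinite family of automorphisms of $\Gamma$ that preserve $\Sigma$. It follows that $\Gamma$ is the Riemann sphere and that $\Sigma$ has at most two points.

\subsection{The function $G$ has degree two}

Take a point of $\Sigma$ at which $G$ has a pole of order $\nu$, and write (\ref{psi2}) as
$$
\psi^2=\frac AG\cdot\frac{\ell_0-G}{G}\cdot\frac{(ds/d\log G)^2}{s(1+s)} .
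$$
The first factor is bounded and the second tends to $-1$. The third tends to $0$ if $s$ is finite at the point, and to $(j/\nu)^2$ if $s$ has a pole of order $j$ there. By (\ref{iso}), $\psi$ does not vanish at every point of $\Sigma$. Hence there is a point of $\Sigma$ at which {\it $s$ has a pole and $A$ has a pole of the same order as $G$}.

Choose a coordinate $u$ on $\Gamma$ for which this point is $u=\infty$ and the other point of $\Sigma$, if there is one, is $u=0$. Then $\KK=\CC(u)$. The functions $U$ and $s/A$ are finite at $\infty$, and
\be
(G/A)(\infty)=(E-U(\infty))^2-c,\qquad c=(s/A)(\infty).
\label{lead}
\ee
Let $G_j(E)$ denote the coefficient of $u^j$ in $G$. It is a polynomial of degree at most two. The leading coefficient is proportional to (\ref{lead}), so it has degree exactly two.

\bul {\it The case $\Sigma=\{\infty\}$.} Here $\iota_E(u)=2u_0(E)-u$, and $G$ is a polynomial in $u$ of even degree $2k$. Since $\iota_E$ fixes $\infty$, we have $\psi(\infty)=\tau$. As $\tau^2>0$, the monic quadratic (\ref{lead}) is negative on an interval. It therefore has two simple roots, and $c\neq0$.

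The rational function $u_0=-G_{2k-1}/(2kG_{2k})$ is non-constant and finite at $E=\infty$. So it has a pole $E_1\in\CC$, at which $G_{2k}=0$ and $G_{2k-1}\neq0$. The symmetry of $G$ under $\iota_E$ is a rational identity in $E$, so it holds near $E_1$. As $E\to E_1$, all but one of the $2k$ roots of $G$ remain bounded. The images of these $2k-1$ roots under $u\mapsto2u_0-u$ are unbounded roots of $G$. Hence $k=1$. Since $c\ne0$, the function $s$ has a double pole at $\infty$.

\bul {\it The case $\Sigma=\{0,\infty\}$.} Apart from at most two values of $E$, we have $\iota_E(u)=\lambda(E)/u$. Thus $G=\sum_{|j|\le k}G_ju^j$ with $G_{-j}=\lambda^jG_j$. The indices that occur have greatest common divisor one, because $A,B,C$ generate $\CC(u)$. Therefore $\lambda$ is a non-constant rational function of $E$. It is finite at $E=\infty$, since $\deg G_k=2$. So it has a pole $E_1\in\CC$, at which $G_j$ vanishes to order at least $j$ for each $j\geq1$. This gives $k\le2$.

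Suppose that $k=2$. Then (\ref{lead}) equals $(E-E_1)^2$, so $U(\infty)=E_1$ and $A(E_1-U)^2$ is finite at $u=\infty$. So is $G|_{E=E_1}$, since $G_1(E_1)=G_2(E_1)=0$. Their difference is $s$, which has a pole there. This contradiction shows that $k=1$, and then $s$ has a simple pole at $\infty$.

\subsection{Recovering the two families}

We now know that $A$, $B$ and $C$ are polynomials in $u$ of degree at most two, divided by a common denominator $Q=1$ or $Q=u$. The polynomial $\hat A=QA$ has degree exactly two. The point $x_0(E)$ determines a fixed point $u_0\notin\Sigma$ of $\iota_E$, so $\ell_0-G$ is proportional to $(u-u_0)^2/Q$. Since $\psi\in\CC(u)$, equation (\ref{psi2}) shows that
\be
\hat A\,s(1+s)\quad\hbox{is a square in }\CC(u).
\label{square}
\ee
We shall combine this with the identity $B^2=A(s+C)$.

\bul {\it $\hat A$ has two simple roots.} At each root, $s(1+s)$ has odd order by (\ref{square}), so $s$ is finite there. Suppose that $Q=u$ and that $0$ is one of the roots. Then $A(0)$ is finite and non-zero, and $B^2$ has at most a simple pole at $0$. So $B$ and $C$ are finite at $0$, contrary to $0\in\Sigma$.

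Both roots therefore lie outside $\Sigma$, and $B$ vanishes at both. Thus $B$ is a multiple of $A$, and after a shift of the energy we have $b=0$ and $C=-s$. In particular, $s$ has degree one or two as a function of $u$.

If the degree is two, each of $s$ and $1+s$ has either two simple zeros or one double zero. By (\ref{square}), $A$ is then proportional to $s$ or to $1+s$. This would give $\KK=\CC(s)\neq\CC(u)$.

So $s$ has degree one. Then $Q=u$, and we can scale $u$ so that $u=s+\varepsilon$. Now (\ref{square}) gives
$$
A=\kappa\,\frac{s(1+s)}{s+\varepsilon},\qquad \varepsilon\neq0,1 .
$$
The constants are real because $A$ is real. At $x_0$ we have $s>0$ and $\kappa/(s+\varepsilon)>0$, since $A>0$. The maximum of $G$ requires
$$
\frac{d^2G}{ds^2}=-\frac{2E^2\kappa\,\varepsilon(1-\varepsilon)}{(s+\varepsilon)^3}<0 .
$$
Hence $0<\varepsilon<1$ and $\kappa>0$. After rescaling $H$, this is family II.

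\bul {\it $\hat A$ has a double root $u_1$.} Now $s(1+s)$ is a square, so $K=e^{2x}$ belongs to $\CC(u)$. Since $s=(K-2+K^{-1})/4$, the zeros and poles of $K$ are the poles of $s$, with the same orders. They lie in $\Sigma\cup\{u_1\}$. Family I is invariant under $x\to-x$, so we may assume that $K$ has a pole at $\infty$.

Suppose first that $Q=u$, $u_1\ne0$ and $B(u_1)=0$. Then $s$ is finite at $u_1$, so $K$ is proportional to $u$. Both $a$ and $b=B/a$ are linear polynomials in $u$ divided by $\sqrt u$. This is family I.

In all other cases $K$ is proportional to $A$. If $Q=1$, then $K$ has a double pole at $\infty$, and hence a double zero at $u_1$. If $Q=u$ and $u_1=0$, both functions are proportional to $u$. If $Q=u$, $u_1\ne0$ and $B(u_1)\neq0$, then $K$ has order $-1$ at $\infty$, order $\pm2$ at $u_1$, and order $0$ or $\pm1$ at $0$. These orders add up to zero, so $K$ is proportional to $(u-u_1)^2/u$.

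In these three cases,
$$
B^2=\frac{A}{4K}+A\Big(C+\frac{K-2}{4}\Big),
$$
and the first term on the right is a non-zero constant. If $u_1\notin\Sigma$, it follows that $B-B(u_1)$ has a double zero at $u_1$, so it is a multiple of $A$. If $u_1=0\in\Sigma$, it follows that $B$ is finite at $0$, so it is linear in $u$. Either way, $B$ is a linear combination of $1$ and $A$. Since $a$ is proportional to $e^x$, the function $b=B/a$ lies in ${\rm span}(e^x,e^{-x})$. This is family I again, and the proof of the Theorem is complete.

\end{document}
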